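\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}
\title{Uniqueness of monostable wavefronts without asymptotic analysis: nonstandard quasi-monotone systems and periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a monostable order-preserving system of convolution equations has at most one wavefront up to translation, under general conditions which carry no information about the decay of the wave. Linear instability of the invaded state, sub-tangency and smoothness are not required, and minimal waves need no separate treatment. The theorem applies to delayed, neutral, non-local and lattice equations, including those which are quasi-monotone only in the nonstandard sense of Hern\'andez and Trofimchuk. Two examples show that uniqueness can fail in their framework when one of our structural conditions is dropped, which answers their question. The same argument gives the uniqueness of pulsating fronts in periodic media of any dimension, for monostable reactions with an arbitrary degeneracy at zero.
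\end{abstract}
\end{frontmatter}

\section{The wavefront uniqueness problem for quasi-monotone systems}

The iteration method of Wu and Zou \cite{WZ} produces monotone wavefronts $u=\phi(x+ct)$ of delayed reaction-diffusion systems. Hern\'andez and Trofimchuk \cite{HT} gave this method a general form. They consider the profile problem
\begin{equation}\label{PS}
D\phi''-c\phi'+F(\phi)=0,\qquad \phi(-\infty)=0,\quad \phi(+\infty)=\kappa ,
\end{equation}
with $D=\mathrm{diag}(d_1,\dots,d_m)$. Their nonstandard quasi-monotonicity condition asks for a linear operator $L$ such that $F+L$ preserves order, and they require $-D\phi''+c\phi'+L\phi$ to have a non-negative Green function. A pair of sub- and super-solutions then yields a monotone wavefront. In a footnote they ask whether this wavefront has to be unique, and they expect that it does not. They also raise the uniqueness question for neutral equations. The other general theories of monostable waves \cite{BH,LWL,LZ,W} have the same gap: existence follows from soft monotonicity assumptions, while uniqueness is proved model by model.

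Most of these proofs first determine the behaviour of an arbitrary profile at the leading edge $t=-\infty$, accurately enough to identify its translation. This is the approach of Diekmann and Kaper \cite{DK} and of \cite{AGT,CC,CDM,CG,ST,TPT1}. For neutral equations it is used in \cite{YL} (non-critical waves) and in \cite{HT} (the neutral KPP-Fisher equation). It needs a linearly unstable zero state, usually some regularity of the nonlinearity at zero, and often a condition of KPP type. The closest results known to us which allow a degenerate zero state are those of Chen, Fu and Guo \cite{CFG}, for the scalar nearest-neighbour lattice equation, and of Vega \cite{V}, for scalar elliptic equations in cylinders (see also \cite{BN}). In periodic media, Hamel and Roques \cite{HR} proved uniqueness for KPP reactions. Hamel \cite{Ha} and Guo \cite{Guo} studied the decay of more general monostable fronts, again for a linearly unstable zero state.

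We show that the asymptotic analysis can be dispensed with. Consider the system
\begin{equation}\label{IE}
\phi=A\phi:=N*H(\phi),\qquad H(\phi):=h(\mu_1*\phi,\dots,\mu_p*\phi),
\end{equation}
where $(\mu*\phi)(t)=\int\phi(t-r)\mu(dr)$. Inequalities between vectors are componentwise, $\ll$ means strict inequality in every component, $\one=(1,\dots,1)$ and $|\xi|=\sum|\xi_i|$. Throughout the paper:
\begin{itemize}
\item $\mu_1,\dots,\mu_p$ are probability measures on $\R$, and $N=\mathrm{diag}(N_1,\dots,N_m)$ consists of bounded probability densities;
\item $0\ll\kappa\in\R^m$, and $h:[0,\kappa]^p\to[0,\kappa]$ is Lipschitz continuous and nondecreasing;
\item the map $\tilde h(\xi):=h(\xi,\dots,\xi)$ fixes $0$ and $\kappa$.
\end{itemize}
A \emph{wavefront} is a continuous solution $\phi:\R\to[0,\kappa]$ with $\phi(-\infty)=0$, $\phi(+\infty)=\kappa$. We write $\hat\mu(\lambda)=\int e^{-\lambda r}\mu(dr)$.

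Our three hypotheses concern the kernels, the state $\kappa$ and the state $0$.

\begin{quote}\it
{\bf K} Each $N_i$ is positive on $[0,\infty)$, and there is $R>0$ such that, for all $r\ge0$ and $\rho\ge R$,
$$N_i(r+\rho)\le \tfrac12N_i(r),\qquad \mu_j([r+\rho,\infty))\le\tfrac12\mu_j([r,\infty)).$$
\end{quote}
The condition on $\mu_j$ holds for all compactly supported measures and all log-concave densities. It also holds for the geometric measures generated by neutral equations.

\begin{quote}\it
{\bf S} There are non-negative matrices $B_j$ such that $h(\xi)-h(\xi')\le\sum_jB_j(\xi_j-\xi_j')$ for all $\xi'\le\xi$ close to $(\kappa,\dots,\kappa)$. For some $\lambda\ge0$ and $\omega\gg0$, all $\hat N_i(\lambda)$, $\hat\mu_j(\lambda)$ are finite and
$$\hat N(\lambda)\sum_j\hat\mu_j(\lambda)B_j\,\omega\le\omega .$$
\end{quote}
This is a weak stability condition. If $h\in C^1$ and $\tilde h'(\kappa)$ has spectral radius less than $1$, it holds with $\lambda=0$. Positive values of $\lambda$ allow a degenerate $\kappa$.

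\begin{quote}\it
{\bf E} There are non-negative matrices $P_j,Q_j$ such that
$$\sum_jP_j(\xi_j-\xi'_j)\le h(\xi)-h(\xi')\le\sum_jQ_j(\xi_j-\xi'_j)$$
for all $\xi'\le\xi$ close to $0$. Moreover, there is a non-empty set $I\subset\{1,\dots,m\}$, with complement $J$, for which:

{\rm(E1)} with $k:=N*\sum_jP_j\mu_j$, for every index $i$, every $l\in I$ and every $T>0$, there is $n\ge2$ such that $(k^{*n})_{il}>0$ on $[-T,T]$;

{\rm(E2)} the principal submatrix of $\sum_jQ_j$ indexed by $J$ has spectral radius less than $1$.
\end{quote}
Thus one group $I$ of components is irreducible near zero and drives the remaining ones, which are stable by themselves. Condition (E2) is void if $J=\emptyset$. Nothing is assumed about the stability or instability of the group $I$. For a scalar equation with $N>0$, {\bf E} holds as soon as one partial derivative of $h$ stays away from zero near the origin.

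We call (\ref{IE}) \emph{monostable} if $0$ and $\kappa$ are the only fixed points of $\tilde h$, and no $\xi\gg0$ other than $\kappa$ satisfies $\tilde h(\xi)\le\xi$. For $m=1$ this means that $\tilde h(\xi)>\xi$ on $(0,\kappa)$. Our main result is the following.

\begin{thm}\label{main1}
Assume {\bf K}, {\bf S} and {\bf E}.
\begin{enumerate}
\item[\bf(a)] If (\ref{IE}) has a nondecreasing wavefront, then every wavefront is a translate of it.
\item[\bf(b)] Let (\ref{IE}) be monostable. A wavefront exists if and only if there is a continuous $\bar\phi:\R\to[0,\kappa]$ with $A\bar\phi\le\bar\phi$, $\bar\phi(-\infty)=0$, $\bar\phi(+\infty)=\kappa$. It is nondecreasing and unique up to translation.
\end{enumerate}
\end{thm}

We now return to (\ref{PS}). Suppose that $d_i>0$ and $F(\phi)=f(\mu_1*\phi,\dots,\mu_p*\phi)$, where $f\in C^1([0,\kappa]^p,\R^m)$ and the measures $\mu_j$ are as in {\bf K}. Let $\tilde F(\xi):=f(\xi,\dots,\xi)$ vanish at $0$ and $\kappa$. We use the condition of \cite{HT} in the following form, where $\xi_{j,i}$ is the $i$-th component of $\xi_j$.

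\begin{quote}\it
{\bf NS} There are numbers $\beta_{ij}\ge0$ such that, for each $i$, the function $f_i(\xi)+\sum_j\beta_{ij}\xi_{j,i}$ is nondecreasing, the measure $\ell_i:=\sum_j\beta_{ij}\mu_j$ is non-zero and supported in $[0,\infty)$, and $d_iz^2-cz-\hat\ell_i(z)$ has a negative zero.
\end{quote}
Systems which are quasi-monotone in the usual sense satisfy {\bf NS} for every $c$, with $\ell_i=\beta\delta_0$.

\begin{thm}\label{main2}
Assume {\bf NS} and let $\tilde F'(\kappa)$ be a Hurwitz matrix. Suppose that $\tilde F'(0)$ has a strictly positive eigenvector and that exactly one of its irreducible diagonal blocks is not Hurwitz. If (\ref{PS}) has a nondecreasing solution, then all its solutions with values in $[0,\kappa]$ are translates of it. If $0$ and $\kappa$ are the only zeros of $\tilde F$ in $[0,\kappa]$, then (\ref{PS}) has at most one solution with values in $[0,\kappa]$, up to translation, and this solution is nondecreasing.
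\end{thm}

The condition at zero holds for every irreducible non-Hurwitz matrix, including one whose principal eigenvalue vanishes. It also holds for the triangular matrices which arise when one species invades a competitor, cf.\ \cite{WLL}. Neutral systems are covered as well. If $b\in[0,1)$ and $c>0$, the substitution
\begin{equation}\label{sub}
w=\frac{\phi-b\phi(\cdot-c\tau)}{1-b},\qquad \phi=\mu*w,\qquad \mu=(1-b)\sum_{n\ge0}b^n\delta_{nc\tau},
\end{equation}
turns the profile equation of
$$\partial_t(u-bu_\tau)=D\partial_{xx}(u-bu_\tau)+g(u,u_\tau),\qquad u_\tau:=u(t-\tau,x),$$
into a system (\ref{PS}) for $w$. Here are three scalar illustrations.

\begin{corollary}\label{cor}
Let $c>0$. Each of the following equations has, up to translation, at most one wavefront of speed $c$ with values in $[0,1]$, and this wavefront is monotone.
\begin{enumerate}
\item[\bf(a)] $\partial_t(u-bu_\tau)=\partial_{xx}(u-bu_\tau)+q(u)(1-u_\tau)$. Here $b\in[0,1)$, the function $q\in C^1[0,1]$ is nondecreasing, $q(0)=0$, $q(1)=1$, $q>0$ on $(0,1]$, and $z^2-cz-e^{-zc\tau}/(1-be^{-zc\tau})$ has a negative zero.
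\item[\bf(b)] $\partial_tu=\mu*u-u+f(u)$. Here $\mu\ne\delta_0$ is a symmetric probability measure as in {\bf K}, $f\in C^1[0,1]$, $f(0)=f(1)=0$, and $f>0$ on $(0,1)$.
\item[\bf(c)] $u_{n+1}=G*g(u_n)$. Here $G$ is a centred Gaussian or Laplace density, $g\in C^1[0,1]$ is nondecreasing, $g(0)=0$, $g(1)=1$, and $g(u)>u$ on $(0,1)$.
\end{enumerate}
\end{corollary}

For $q(u)=u$, part (a) contains the uniqueness theorem of \cite{HT}. It applies equally to $q(u)=u^2$, where there is no exponential asymptotic formula to start from. Part (b) extends the uniqueness theorem of \cite{CFG} from nearest-neighbour interactions to arbitrary ranges and to continuous kernels.

The method is not tied to convolutions. Consider
\begin{equation}\label{PER}
\partial_tu=\mathcal Lu+f(x,u),\qquad \mathcal Lu:=\nabla\cdot(a(x)\nabla u)+q(x)\cdot\nabla u,\qquad x\in\R^n .
\end{equation}
We assume that $a\in C^1$ is symmetric and positive definite, that $q$ and $f$ are continuous, and that all three are $\mathbb Z^n$-periodic in $x$. Let $f$ be Lipschitz in $u$, uniformly in $x$, with $f(x,0)=0$. Let $\kappa(x)>0$ be a periodic steady state. Given a unit vector $e$ and $c\ne0$, a \emph{pulsating front} is a classical entire solution $u=\phi(x\cdot e+ct,x)$ whose profile is periodic in the second argument, satisfies $0\le\phi\le\kappa$, and has uniform limits $\phi(-\infty,\cdot)=0$, $\phi(+\infty,\cdot)=\kappa$.

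\begin{thm}\label{main3}
Suppose that there are $\delta>0$ and a positive periodic $\omega\in C^2$ such that
\begin{equation}\label{SP}
\mathcal L\omega+\frac{f(x,v)-f(x,u)}{v-u}\,\omega\le0\quad\mbox{whenever}\quad \kappa(x)-\delta\le u<v\le\kappa(x).
\end{equation}
If (\ref{PER}) has a pulsating front which is monotone in time, then every pulsating front with the same direction and speed is a time shift of it.
\end{thm}

Condition (\ref{SP}) holds if $f$ is nonincreasing in $u$ near $\kappa$. It also holds if the data are smooth and $\kappa$ is linearly stable. Take, in particular, the monostable setting of Berestycki and Hamel \cite{BH} in $\R^n$. There the data are smooth, $q$ is divergence free with zero mean, $\kappa=1$, and $f\ge0$ is nonincreasing near $u=1$, with $f(\cdot,u)\not\equiv0$ for $0<u<1$. They proved that fronts exist exactly for $c\ge c^*(e)>0$, and that for each such $c$ there is a front which increases in time. By Theorem \ref{main3}, \emph{each of these fronts is unique}, whatever the behaviour of $f$ at $u=0$.

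Finally, the expectation expressed in \cite{HT} is correct, and for two independent reasons.

\begin{thm}\label{main4}
There are monostable problems (\ref{PS}) which satisfy all assumptions of the abstract existence theorem of \cite{HT} and have a continuum of monotone wavefronts of the same speed, no two of them translates of each other. One such problem is scalar and satisfies {\bf K} and {\bf E}. Another is a polynomial system of two equations and satisfies {\bf K} and {\bf S}.
\end{thm}

We should also say what is not proved here. Our results do not address the stability of the waves, or profiles which leave $[0,\kappa]$. Condition {\bf K} excludes heavy tails, as well as some irregular exponential tails which are admitted in \cite{DK}.

The idea of the proof is as follows. Suppose that two wavefronts cross. For each $z$ far to the left, we slide one of them until the two are just ordered on $[z,\infty)$. The stability of $\kappa$ forces the obstruction to further sliding to lie near $z$. A Harnack inequality then bounds the positive part of their difference near $z$ by its negative part to the left of $z$. We do this from above and from below, integrate in $z$, and find that the required shift is zero. The sliding method is that of Berestycki and Nirenberg \cite{BN}. Harnack inequalities with a tail term are familiar from the theory of non-local operators \cite{Ka}, and the comparison of positive and negative parts is reminiscent of the proof of exponential separation in \cite{HPS}. The integration step, Lemma \ref{core}, is what replaces the asymptotic analysis.

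Theorem \ref{main1} is proved in Section 2 and its consequences in Section 3. Sections 4 and 5 contain the proofs of Theorems \ref{main3} and \ref{main4}. The Appendix deals with the Green function.

\section{Proof of Theorem \ref{main1}}

We write $y^\pm=\max\{\pm y,0\}$, and use $\vee,\wedge$ for componentwise maxima and minima. The letter $C$ denotes constants which do not depend on the point $z$ or on the shift $s$.

\subsection{Balanced pairs are ordered}

This subsection uses no equation. Let $X$ be a finite set or a torus, with a non-zero finite measure. For a function $y$ on $\R\times X$, put $\|y(t)\|=\int_X|y(t,x)|\,dx$. Let $\phi,\psi$ be bounded continuous functions on $\R\times X$, where $\phi$ is positive, nondecreasing in $t$, and $\phi(-\infty,\cdot)=0$. Consider the two families
\begin{equation}\label{fam}
y=\psi-\phi(\cdot-s)\qquad\mbox{and}\qquad y=\phi(\cdot+s)-\psi,\qquad s\ge0 .
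\end{equation}
Both are nondecreasing in $s$.

\begin{definition}
The pair $(\phi,\psi)$ is balanced if there are $C,\gamma>0$ and $z_*\in\R$ with the following property. For every $z\le z_*$ and for each family in (\ref{fam}), there is a least $s\ge0$ such that $y\ge0$ on $[z,\infty)\times X$; and if this $s$ is positive, the corresponding $y$ satisfies
\begin{equation}\label{bal}
\int_{z-1}^z\|y^+(t)\|\,dt\le C\int_{-\infty}^ze^{\gamma(t-z)}\|y^-(t)\|\,dt .
\end{equation}
\end{definition}

\begin{lemma}\label{core}
If $(\phi,\psi)$ is balanced, then either $\psi\ge\phi$ or $\psi\le\phi$ on $\R\times X$.
\end{lemma}

\begin{proof}
Suppose not. Then there is $z_0\le z_*$ such that neither inequality holds on $[z_0,\infty)\times X$, so both least shifts are positive for $z\le z_0$. Let $\sigma(z)>0$ be the least shift in the first family. The function $\sigma$ is nonincreasing. Put $y_z=\psi-\phi(\cdot-\sigma(z))$.

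Inequality (\ref{bal}) remains true when $y$ is replaced by a smaller function. Therefore, for $z\le z_0$, both $y_z$ and $\phi-\psi$ satisfy (\ref{bal}) at each of the points $z,z-1,z-2,\dots$. Set
$$S_z(y):=\int_0^\infty e^{-\gamma r/2}\|y(z-r)\|\,dr .$$
Multiply the inequality at $z-j$ by $e^{-\gamma j/2}$ and sum over $j\ge0$. Since $\sum_{0\le j\le r}e^{\gamma j/2}\le Ce^{\gamma r/2}$, we obtain
$$S_z(y_z^+)\le CS_z(y_z^-),\qquad S_z((\phi-\psi)^+)\le CS_z((\psi-\phi)^+)\le CS_z(y_z^+).$$
Now $0\le\phi-\phi(\cdot-\sigma(z))\le(\phi-\psi)^++y_z^+$, and hence
$$S_z\big(\phi-\phi(\cdot-\sigma(z))\big)\le C_0S_z(y_z^-),\qquad z\le z_0,$$
for some constant $C_0$. For $t\le z$ we have $\psi(t)\ge\phi(t-\sigma(t))$, so that
$$y_z^-(t)\le\phi(t-\sigma(z))-\phi(t-\sigma(t)).$$
In terms of the positive nondecreasing function $\Phi(t)=\|\phi(t)\|$, this gives
\begin{multline}\label{key}
\int_0^\infty e^{-\gamma r/2}\big[\Phi(z-r)-\Phi(z-r-\sigma(z))\big]dr\\
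\le C_0\int_0^\infty e^{-\gamma r/2}\big[\Phi(z-r-\sigma(z))-\Phi(z-r-\sigma(z-r))\big]dr .
\end{multline}

Fix $Z\le z_0$, put $a=\sigma(Z)$, and integrate (\ref{key}) over $z\in(-\infty,Z]$. We use the following fact: if $G$ is nondecreasing and $G(-\infty)=0$, then for $b\ge0$
\begin{equation}\label{tel}
b\,G(Z-b)\le\int_{-\infty}^Z[G(z)-G(z-b)]\,dz=\int_{Z-b}^ZG\le b\,G(Z).
\end{equation}
Put $\Psi(r)=\Phi(Z-a-r)$. As $\sigma(z)\ge a$, the $z$-integral of the left bracket in (\ref{key}) is at least $a\Psi(r)$. The right bracket is at most $G(z)-G(z-r)$, where $G(z)=\Phi(z-r-\sigma(z))$. Its $z$-integral is therefore at most $r\Psi(r)$. Thus
$$a\int_0^\infty e^{-\gamma r/2}\Psi(r)\,dr\le C_0\int_0^\infty re^{-\gamma r/2}\Psi(r)\,dr\le\frac{2C_0}{\gamma}\int_0^\infty e^{-\gamma r/2}\Psi(r)\,dr,$$
where the last step is Chebyshev's integral inequality for the nonincreasing function $\Psi$. Hence $\sigma(Z)\le2C_0/\gamma$ for all $Z\le z_0$, and $\sigma_*:=\sigma(-\infty)$ is finite.

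The right bracket in (\ref{key}) is also at most $\Phi(z-r-a)-\Phi(z-r-\sigma_*)$. By (\ref{tel}), its $z$-integral is at most $(\sigma_*-a)\Psi(r)$. Consequently,
$$\sigma(Z)\le C_0(\sigma_*-\sigma(Z)).$$
Letting $Z\to-\infty$, we get $\sigma_*=0$. This contradicts $\sigma_*\ge\sigma(z_0)>0$. \hfill$\square$
\end{proof}

\subsection{Comparison on half-lines}

Let $\phi,\psi$ be wavefronts of (\ref{IE}), with $\phi$ nondecreasing. We take $X=\{1,\dots,m\}$ with the counting measure of $I$, so that $\|y\|=\sum_{l\in I}|y_l|$.

Increase $R$ so that $R\ge1$ and $\mu_j([-R,R])\ge1/2$ for all $j$. Let $0<\gamma<R^{-1}\ln2$. By {\bf K}, each of the measures $\nu=\mu_j$, $\nu=N_i(r)dr$ satisfies, for $a\ge0$,
\begin{equation}\label{tail}
\int_{[a,\infty)}e^{\gamma(r-a)}\nu(dr)\le C\nu([a,\infty))\le2C\nu([a,a+R]).
\end{equation}
Moreover, $N_i(r)\le Ce^{-\gamma r}$ on $\R$. The numbers $\hat\nu(-\gamma)$ are finite and tend to $1$ as $\gamma\to0$. In view of (E2), we can fix $\gamma$ so small that the principal submatrix of
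$$Q_\gamma:=\hat N(-\gamma)\sum_j\hat\mu_j(-\gamma)Q_j$$
indexed by $J$ has spectral radius less than $1$.

Choose $\delta>0$ such that the inequalities of {\bf E} hold when all $\xi_j\le2\delta\one$, and $\theta\in(0,1)$ with $\theta\kappa\le\delta\one$. Since $h(\xi)\ge h(\xi'+\theta(\xi-\xi'))$ for $\xi'\le\xi$, we have
\begin{equation}\label{low}
h(\xi)-h(\xi')\ge\theta\sum_jP_j(\xi_j-\xi_j')\quad\mbox{if $\xi'\le\xi$ and all $\xi'_j\le\delta\one$.}
\end{equation}
By (E1), no row of $\sum_jP_j$ vanishes.

Every wavefront satisfies $0\ll\psi\ll\kappa$. Indeed, (\ref{low}) with $\xi'=0$ gives $\psi\ge\theta^nk^{*n}*\psi$, so $\psi\gg0$ by (E1). Also, $\kappa-\psi=N*(\kappa-H(\psi))\gg0$, because $N_i>0$ on $[0,\infty)$ and $H(\psi)(-\infty)=0$.

Fix $t_*$ such that $\mu_j*(\phi\vee\psi)\le\delta\one$ on $(-\infty,t_*]$ for all $j$. We write each member of (\ref{fam}) as $y=u-v$, where $(u,v)$ is $(\psi,\phi(\cdot-s))$ or $(\phi(\cdot+s),\psi)$. In both cases $u$ and $v$ are wavefronts, and
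$$u\ge\phi\wedge\psi,\qquad v\le\phi\vee\psi .$$

\begin{lemma}\label{right}
There is $t^*\ge t_*+R$ with the following property. Let $\vartheta\ge0$, and let $u,\tilde u$ be continuous functions with $\phi\wedge\psi\le u\le\tilde u\le\kappa$. If $\tilde u=u$ on $(-\infty,t^*]$ and $\tilde u-u\le\vartheta e^{\lambda t}\omega$ on $\R$, then $A\tilde u-Au\le\vartheta e^{\lambda t}\omega$ on $\R$.
\end{lemma}

\begin{proof}
There is $t_1$ such that, for $t\ge t_1$, the arguments of $h$ in $H(u)(t)$ and $H(\tilde u)(t)$ lie in the neighbourhood given by {\bf S}. For these $t$,
\begin{equation}\label{Hb}
H(\tilde u)(t)-H(u)(t)\le\vartheta e^{\lambda t}\hat N(\lambda)^{-1}\omega .
\end{equation}
For $t<t_1$, Lipschitz continuity gives
$$|H(\tilde u)(t)-H(u)(t)|\le C\vartheta e^{\lambda t}\sum_j\int_{r<t_1-t^*}e^{-\lambda r}\mu_j(dr).$$
So (\ref{Hb}) holds on the whole line once $t^*$ is large. It remains to convolve it with $N$. \hfill$\square$
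\end{proof}

\begin{lemma}\label{comp}
There is $C_1>0$ with the following property. Let $z\le t_*$ and $\eta>0$, and let a member $y=u-v$ of (\ref{fam}) satisfy
\begin{enumerate}
\item[\rm(i)] $y\ge\eta\one$ on $W:=[z-3R,z+R]$;
\item[\rm(ii)] $y(t)\ge-C_1^{-1}\eta e^{\gamma(z-t)}\one$ for $t\le z$;
\item[\rm(iii)] $y\ge0$ on $[z,t^*]$.
\end{enumerate}
Then $y\gg0$ on $[z,\infty)$.
\end{lemma}

\begin{proof}
Let $\tilde u=u$ on $(-\infty,t^*]$ and $\tilde u=u\vee v$ on $[t^*,\infty)$. This function is continuous by (iii). We first show that
\begin{equation}\label{strict}
A\tilde u\gg Av\quad\mbox{on }[z,\infty).
\end{equation}
Let $\chi$ be the indicator of $W$. Put $E(t)=e^{\gamma(z-t)}$ for $t<z-3R$, and $E(t)=0$ otherwise. Then
$$\tilde u-v\ge\eta(\chi-C_1^{-1}E)\one\quad\mbox{on }\R.$$
For $t\ge z-2R$ and $a=t-z+2R\ge0$, we have $\mu_j*\chi(t)=\mu_j([a-3R,a+R])$. By (\ref{tail}),
$$\mu_j*E(t)=e^{2\gamma R}\int_{r>a+R}e^{\gamma(r-a)}\mu_j(dr)\le C\,\mu_j*\chi(t).$$
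Hence, if $C_1$ is large, $\mu_j*(\tilde u-v)\ge\frac12\eta(\mu_j*\chi)\one$ on $[z-2R,\infty)$. On $[z-2R,z]$ we also have $\mu_j*\chi\ge\mu_j([-R,R])\ge1/2$.

Put $Y=H(\tilde u)-H(v)$. Monotonicity of $h$, inequality (\ref{low}) and Lipschitz continuity give, respectively,
$$Y\ge0\ \mbox{ on }[z-2R,\infty),\qquad Y\ge c_1\eta\one\ \mbox{ on }[z-2R,z],$$
$$Y(t)\ge-CC_1^{-1}\eta e^{\gamma(z-t)}\one\ \mbox{ on }\R,$$
where $c_1>0$ and $C$ do not depend on $C_1$. For $t\ge z$ and $a=t-z$, it follows that
$$N_i*Y_i(t)\ge c_1\eta\int_a^{a+2R}N_i(r)\,dr-\frac{C\eta}{C_1}\int_{a+2R}^\infty e^{\gamma(r-a)}N_i(r)\,dr .$$
By (\ref{tail}) and the positivity of $N_i$, the right side is positive when $C_1$ is large. This proves (\ref{strict}).

Now let $\vartheta$ be the supremum of $y_i^-(t)e^{-\lambda t}/\omega_i$ over all $i$ and $t\ge z$. By (\ref{strict}) and Lemma \ref{right},
$$-y=Av-Au\ll A\tilde u-Au\le\vartheta e^{\lambda t}\omega\quad\mbox{on }[z,\infty).$$
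If $\vartheta$ were positive, it would be attained, because $y(+\infty)=0$. The strict inequality excludes this. So $\vartheta=0$, and the same inequality gives $y\gg0$ on $[z,\infty)$. \hfill$\square$
\end{proof}

\subsection{The balance inequality}

\begin{lemma}\label{balance}
The pair $(\phi,\psi)$ is balanced.
\end{lemma}

\begin{proof}
Fix $z\le t_*$. As $s\to\infty$, the first family in (\ref{fam}) tends to $\psi\gg0$ uniformly on $(-\infty,t^*]$. The second one is bounded and tends to $\kappa-\psi\gg0$ uniformly on compact sets. In both cases, (i)--(iii) of Lemma \ref{comp} hold for some $\eta>0$ and all large $s$. So the least shift exists. Suppose that it is positive, and let $y=u-v$ be the corresponding difference. Since $y^-=0$ on $[z,\infty)$, we can define
$$\mathbf M:=\int_\R e^{\gamma(t-z)}y^-(t)\,dt\in\R^m,\qquad M:=|\mathbf M| .$$
We have $y=N*Y_1-N*Y_2$, where
$$Y_1=H(u)-H(u\wedge v)\ge0,\qquad Y_2=H(v)-H(u\wedge v)\ge0 .$$
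Everywhere, $|Y_2|\le C\sum_j\mu_j*|y^-|$. Since $N_i*\mu_j(r)\le Ce^{-\gamma r}$, this yields
\begin{equation}\label{neg}
y^-(t)\le N*Y_2(t)\le CMe^{\gamma(z-t)}\one,\qquad t\in\R .
\end{equation}
On $(-\infty,t_*]$, hypothesis {\bf E} and (\ref{low}) give
\begin{equation}\label{edge}
Y_1\ge\theta\sum_jP_j\mu_j*y^+,\qquad Y_2\le\sum_jQ_j\mu_j*y^- .
\end{equation}

\underline{Step I: the components in $J$.} Multiply $y^-\le N*Y_2$ by $e^{\gamma(t-z)}$ and integrate. Use (\ref{edge}) on $(-\infty,t_*]$ and the Lipschitz bound on $(t_*,\infty)$. The result is
$$\mathbf M\le Q_\gamma\mathbf M+\epsilon(z)M\one,\qquad \epsilon(z)=C\sum_j\int_{r\ge t_*-z}e^{\gamma r}\mu_j(dr).$$
By the choice of $\gamma$, the rows indexed by $J$ give $\sum_{l\in J}\mathbf M_l\le C\|\mathbf M\|+C\epsilon(z)M$. Since $\epsilon(-\infty)=0$, for all sufficiently negative $z$ we have
\begin{equation}\label{MI}
M\le C\|\mathbf M\|=C\int_{-\infty}^ze^{\gamma(t-z)}\|y^-(t)\|\,dt .
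\end{equation}

\underline{Step II: a weak Harnack inequality.} Define $k_T$ in the same way as $k$, but with $N$ and all $\mu_j$ restricted to $[-T,T]$. Its support lies in $[-2T,2T]$. By (\ref{neg}) and (\ref{edge}),
$$y^+\ge y\ge\theta k_T*y^+-CMe^{\gamma(z-t)}\one\quad\mbox{for }t\le t_*-T .$$
Iteration gives, with a constant depending on $n$ and $T$,
$$y\ge\theta^nk_T^{*n}*y^+-CMe^{\gamma(z-t)}\one\quad\mbox{for }t\le t_*-2nT .$$
For each $i$ and each $l\in I$, choose $n=n(i,l)\ge2$ such that the continuous function $(k^{*n})_{il}$ is positive on $[-4R,4R]$. As $T\to\infty$, the kernels $k_T$ converge to $k$ in $L^1$ and remain bounded, so $k_T^{*n}\to k^{*n}$ uniformly. Fix $T$ such that all these entries of $k_T^{*n}$ are positive on $[-4R,4R]$. Averaging over $l\in I$, we find $c_2>0$ such that, for all sufficiently negative $z$,
\begin{equation}\label{WH}
y\ge(c_2\Pi-CM)\one\quad\mbox{on }W,\qquad\mbox{where }\ \Pi:=\int_{z-1}^z\|y^+(t)\|\,dt .
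\end{equation}

\underline{Step III: conclusion.} Suppose that $\Pi>C_2M$, and put $\eta=c_2\Pi/2>0$. If the constant $C_2$ is large enough, (\ref{WH}) and (\ref{neg}) give
$$y\ge\tfrac32\eta\one\ \mbox{ on }W,\qquad y(t)\ge-\tfrac12C_1^{-1}\eta e^{\gamma(z-t)}\one\ \mbox{ for }t\le z .$$
By Lemma \ref{comp}, $y\gg0$ on $[z,\infty)$. Since $\phi$ is uniformly continuous, $y$ depends continuously on $s$ in the sup-norm. Hence (i)--(iii) still hold after a small decrease of $s$, and Lemma \ref{comp} contradicts the minimality of $s$. Therefore $\Pi\le C_2M$. Together with (\ref{MI}), this is (\ref{bal}). \hfill$\square$
\end{proof}

\subsection{Proof of the wavefront uniqueness}\label{SU}

Apply Lemmas \ref{balance} and \ref{core} to every translate of $\phi$. They show that the closed sets
$$\{s\in\R:\ \psi\ge\phi(\cdot+s)\},\qquad\{s\in\R:\ \psi\le\phi(\cdot+s)\}$$
cover $\R$. Neither of them is the whole line, since $\psi\not\equiv\kappa$ and $\psi\not\equiv0$. As $\R$ is connected, they intersect. This proves part (a).

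\subsection{The monostable case}

A wavefront is an admissible $\bar\phi$. By part (a), it therefore suffices to construct a nondecreasing wavefront from a given $\bar\phi$. Arguments of this kind go back to Weinberger \cite{W}; see also Yagisita \cite{Y}. Note that $A$ maps Borel functions with values in $[0,\kappa]$ to continuous ones, and that it is continuous under pointwise convergence.

Replacing $\bar\phi$ by $\inf_{s\ge0}\bar\phi(\cdot+s)$, we may assume that it is nondecreasing. For $\epsilon\in(0,1)$, the iterates of $u\mapsto(1-\epsilon)Au+\epsilon\bar\phi$ which start at $\bar\phi$ decrease to a continuous nondecreasing fixed point $\phi_\epsilon\le\bar\phi$. We have $\phi_\epsilon(-\infty)=0$, and $\xi=\phi_\epsilon(+\infty)$ satisfies $\xi=(1-\epsilon)\tilde h(\xi)+\epsilon\kappa$. Thus $\xi\gg0$ and $\tilde h(\xi)\le\xi$, so $\xi=\kappa$.

Translate $\phi_\epsilon$ so that $|\phi_\epsilon(0)|=|\kappa|/2$. The translates satisfy $|\phi_\epsilon-A\phi_\epsilon|\le\epsilon|\kappa|$. By Helly's theorem, along a sequence $\epsilon\to0$ they converge pointwise to a nondecreasing solution $\phi$ of (\ref{IE}) with $|\phi(0)|=|\kappa|/2$. The limits $\phi(\pm\infty)$ are fixed points of $\tilde h$, so $\phi$ is a wavefront. This completes the proof of Theorem \ref{main1}. \hfill$\square$

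\section{Proofs of Theorem \ref{main2} and Corollary \ref{cor}}

\subsection{Differential systems}

Let $|\ell_i|$ be the total mass of $\ell_i$, and put
$$h_i(\xi)=|\ell_i|^{-1}\Big(f_i(\xi)+\sum_j\beta_{ij}\xi_{j,i}\Big).$$
By Lemma \ref{green} in the Appendix, the solutions of (\ref{PS}) with values in $[0,\kappa]$ are the wavefronts of a system (\ref{IE}) which satisfies {\bf K}, with $N_i>0$ on $\R$. We have
$$\tilde h'=\mathrm{Id}+\mathrm{diag}(|\ell_i|^{-1})\tilde F',$$
and the off-diagonal entries of $\tilde F'$ are non-negative. If a matrix with non-negative off-diagonal entries is Hurwitz, it maps some $\omega\gg0$ to a strictly negative vector. Thus $\tilde h'(\kappa)\omega\ll\omega$ for some $\omega\gg0$. Hence {\bf S} holds with $\lambda=0$, if $B_j$ is obtained from $\partial h/\partial\xi_j(\kappa,\dots,\kappa)$ by slightly increasing all entries.

Define $Q_j$ in the same way at $0$, and put $P_j=\frac12\partial h/\partial\xi_j(0)$. Let $I$ index the non-Hurwitz block of $\tilde F'(0)$. The principal submatrix of $\tilde F'(0)$ indexed by $J$ is Hurwitz, which gives (E2).

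The eigenvalue belonging to the strictly positive eigenvector is the spectral bound of $\tilde F'(0)$, so it is non-negative. A diagonal block which receives no input from the other blocks has this eigenvalue, and must therefore be $I$. Hence every index can be reached from every $l\in I$ in the graph of $\tilde h'(0)$. The connecting path can be made arbitrarily long: either $I$ contains a cycle, or $I=\{l\}$ and $\tilde h'(0)_{ll}\ge1$. Every non-zero entry of $k$ is positive on $\R$, so (E1) holds. The first assertion now follows from Theorem \ref{main1}(a).

Suppose next that $0$ and $\kappa$ are the only zeros of $\tilde F$, and that $\tilde h(\xi)\le\xi$ for some $0\ll\xi\ne\kappa$. For small $\epsilon>0$, the boxes $[0,\xi]$ and $[\kappa-\epsilon\omega,\kappa]$ are invariant under $\tilde h$. They are neighbourhoods of $0$ and $\kappa$ in $[0,\kappa]$, and each contains only one fixed point. So both fixed points have index $1$ relative to $[0,\kappa]$, whereas the total index is $1$. This contradiction shows that (\ref{IE}) is monostable, and Theorem \ref{main1}(b) applies. \hfill$\square$

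\subsection{The scalar examples}

(a) Make the substitution (\ref{sub}), and put $\mu_1=\mu$, $\mu_2=\delta_{c\tau}*\mu$. Then $w$ solves (\ref{PS}) with $f(\xi)=q(\xi_1)(1-\xi_2)/(1-b)$. If $0\le\phi\le1$, then $w''-cw'\le0$. Since $w$ is bounded and $c>0$, it follows that $w'\ge0$. In particular, $0\le w\le1$. Condition {\bf NS} holds with $\ell=\mu_2/(1-b)$, and $\tilde F'(1)<0\le\tilde F'(0)$. Theorem \ref{main2} applies.

(b) Take $\beta>1+\max|f'|$. The profile equation $c\phi'=\mu*\phi-\phi+f(\phi)$ has the form (\ref{IE}) with $\mu_1=\delta_0$, $\mu_2=\mu$ and
$$N(r)=\frac\beta ce^{-\beta r/c}\ \ (r\ge0),\qquad N(r)=0\ \ (r<0),\qquad h(\xi)=\xi_1+\frac{\xi_2-\xi_1+f(\xi_1)}{\beta}.$$
As $\mu$ charges $(-\infty,0)$, the kernel $k=\beta^{-1}N*\mu$ is bounded away from zero near $0$. This gives {\bf E}. Since $f'(1)\le0$, condition {\bf S} holds if $\hat\mu(\lambda)-1<c\lambda$ for some $\lambda>0$. By {\bf K} and symmetry, $\hat\mu(\lambda)=1+O(\lambda^2)$, so every small $\lambda>0$ will do.

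(c) A wave $u_n(x)=\phi(x+cn)$ solves (\ref{IE}) with $h=g$, $\mu_1=\delta_0$ and $N=G(\cdot-c)$. Here $g'(0)\ge1$ gives {\bf E}. Condition {\bf S} holds because $g'(1)\le1$ and $\hat N(\lambda)=e^{-c\lambda}\hat G(\lambda)<1$ for small $\lambda>0$.

In cases (b) and (c) we conclude by Theorem \ref{main1}(b). \hfill$\square$

\section{Proof of Theorem \ref{main3}}

Let $\phi,\psi$ be two profiles on $\R\times\T^n$, with $\phi$ nondecreasing in the first variable, which we now call $r$. We show that $(\phi,\psi)$ is balanced for $X=\T^n$ with Lebesgue measure. The theorem then follows as in Subsection \ref{SU}.

For a member $y=u-v$ of (\ref{fam}), the function $Y(t,x)=y(x\cdot e+ct,x)$ satisfies
\begin{equation}\label{lin}
\partial_tY=\mathcal LY+\beta(t,x)Y,
\end{equation}
where $\beta$ is a difference quotient of $f$, bounded by the Lipschitz constant $\Lambda$. We use three classical facts about such equations \cite[Chapters II and VI]{Li}: the strong maximum principle, the local $L^1$--$L^\infty$ estimate for subsolutions, and the Harnack inequality. The first of them shows that $0<\phi,\psi<\kappa$.

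\subsection{The contact point}

Choose $r^*$ such that $\phi,\psi\ge\kappa-\delta$ for $r\ge r^*$. We claim that $y\ge0$ on $\{r^*\}\times\T^n$ implies $y\ge0$ on $[r^*,\infty)\times\T^n$.

Otherwise, since $y(+\infty,\cdot)=0$, the function $w=-Y/\omega$ attains a positive maximum over the half-space $\{x\cdot e+ct\ge r^*\}$ at an interior point $(t_1,x_1)$. Wherever $w>0$ in this half-space, we have $\kappa-\delta\le u<v\le\kappa$. So (\ref{SP}) gives, at these points,
$$\partial_tw\le\mathcal Lw+2\omega^{-1}a\nabla\omega\cdot\nabla w .$$
By the strong maximum principle, $w(t_1,\cdot)$ is constant on $\{x\cdot e+ct_1\ge r^*\}$. This contradicts the boundary inequality and proves the claim.

Let $z<r^*$. In both families, $y>0$ on $[z,r^*]\times\T^n$ when $s$ is large. By the claim, the least shift exists. Suppose that it is positive. Then the corresponding $y$ vanishes somewhere on $[z,r^*]\times\T^n$, since otherwise $s$ could be decreased. By the strong maximum principle, it also vanishes somewhere on $\{z\}\times\T^n$. Thus
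$$Y(t_0,x_0)=0\quad\mbox{for some }(t_0,x_0)\mbox{ with }x_0\cdot e+ct_0=z .$$

\subsection{The balance inequality}

Put $T=1+(1+\sqrt n)/|c|$ and $\rho=2T+|c|T+\sqrt n$. Given $(r,\bar x)\in[z-1,z]\times\T^n$, choose a representative $x$ of $\bar x$ with $|x-x_0-cTe|\le\sqrt n$. Then $t=(r-x\cdot e)/c$ lies in $[t_0-2T,t_0-1]$. So every value of $y$ on $[z-1,z]\times\T^n$ is a value of $Y$ on the earlier cylinder
$$\Omega=[t_0-\rho,t_0-1]\times B_\rho(x_0).$$

Let $\Omega_j=(t_0-j\rho,t_0+j\rho)\times B_{j\rho}(x_0)$ and $M=\sup_{\Omega_2}Y^-$. Let $V$ be the bounded solution of (\ref{lin}) with $V(t_0-2\rho,\cdot)=1$. On $\Omega_2$ we have $e^{-4\Lambda\rho}\le V\le e^{4\Lambda\rho}$, so $Y+Me^{4\Lambda\rho}V$ is a non-negative solution there. Its value at $(t_0,x_0)$ is at most $CM$. The Harnack inequality gives
$$\sup_\Omega Y\le CM.$$
Since $Y^-$ is a subsolution of (\ref{lin}), we also have $M\le C\int_{\Omega_3}Y^-$.

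The map $(t,x)\mapsto(x\cdot e+ct,\,x\bmod\mathbb Z^n)$ has Jacobian $|c|$ and bounded multiplicity on $\Omega_3$. It sends $\Omega_3$ into $[z-\rho',z+\rho']\times\T^n$, where $\rho'=3\rho(1+|c|)$. As $y^-=0$ for $r\ge z$, we conclude that
$$\int_{z-1}^z\|y^+(r)\|\,dr\le C\int_{z-\rho'}^z\|y^-(r)\|\,dr .$$
The constant depends only on $a,q,\Lambda,c$ and $n$. This implies (\ref{bal}). \hfill$\square$

\section{Proof of Theorem \ref{main4}}

In both examples we extend the nonlinearity by truncating its arguments to $[0,1]$, and take $L=\beta\,\mathrm{Id}$ with $\beta$ large. Then $F+L$ preserves order, commutes with translations and is continuous under bounded pointwise convergence. The Green function is a two-sided exponential, so {\bf K} holds. Any monotone wavefront is both a sub- and a super-solution. Thus all assumptions of the existence theorem of \cite{HT} are met as soon as the wavefronts are exhibited.

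\subsection{A scalar equation}

For $u,v\in(0,1)$, let $\alpha(u,v)$ be the point of $[1,2]$ nearest to $\ln\frac{v}{1-v}-\ln\frac{u}{1-u}$. Put
$$g(u,v)=\alpha u(1-u)\big(4-\alpha(1-2u)\big),\qquad \alpha=\alpha(u,v).$$
The derivative of this expression with respect to $\alpha$ lies between $0$ and $8u(1-u)$. Hence $g$ is nondecreasing in $v$. Where $\alpha$ is not locally constant, $u(1-u)\le e^2v(1-v)$. It follows that $g$ is Lipschitz, and it extends to $[0,1]^2$. Moreover, $g(u,u)=u(1-u)(3+2u)$. So the equation
$$\phi''(t)-4\phi'(t)+g(\phi(t),\phi(t+1))=0$$
is monostable, and it satisfies {\bf E} when $\beta$ exceeds the Lipschitz constant of $g$.

For every $a\in[1,2]$, the function $\phi(t)=(1+e^{-at})^{-1}$ is a solution. Indeed,
$$\alpha(\phi(t),\phi(t+1))=a,\qquad\phi'=a\phi(1-\phi),\qquad\phi''=a^2\phi(1-\phi)(1-2\phi).$$

\subsection{A polynomial system}

Consider
$$\phi_i''-\tfrac52\phi_i'+F_i(\phi)=0,\qquad F_i(\phi)=(1-\phi_i)\big(\phi_i+\tfrac18\phi_{3-i}^2\big),\qquad i=1,2 .$$
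This system is cooperative on $[0,1]^2$, and its only equilibria there are $0$ and $\one$. The Jacobian at $\one$ is $-\frac98\mathrm{Id}$, so {\bf S} holds. The Jacobian at $0$ is the identity and has two unstable blocks.

Put $x=e^{t/2}$. The operator $\phi\mapsto\phi''-\frac52\phi'+\phi$ sends $x$ to $0$ and $x^2$ to $-x^2/2$. For $a_1,a_2\in(0,1]$, define
$$\underline\phi_i=(a_ix-2a_i^2x^2)^+,\qquad \overline\phi_i=\min\{1,\,a_ix+x^2\}.$$
We have $\phi_i-\phi_i^2\le F_i(\phi)\le\phi_i+\frac18\phi_{3-i}^2$ on $[0,1]^2$, as well as $\underline\phi_i\le a_ix$ and $\overline\phi_i\le2x$. Hence $\underline\phi\le\overline\phi$ are a sub- and a super-solution in the sense of distributions. Monotone iteration from $\overline\phi$ gives a nondecreasing solution $\phi$ between them. Its limit at $+\infty$ is a non-zero equilibrium, so $\phi$ is a wavefront. Finally,
$$\lim_{t\to-\infty}\phi_1(t)/\phi_2(t)=a_1/a_2 .$$
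This limit is invariant under translations and takes every positive value. \hfill$\square$

\section*{Appendix}

The positivity of Green functions of the following type is known from \cite{HT,TPT2}. We give a short proof which also yields {\bf K}.

\begin{lemma}\label{green}
Let $d>0$, $c\in\R$, and let $\ell$ be a non-zero finite measure on $[0,\infty)$. Suppose that $\chi(z)=dz^2-cz-\hat\ell(z)$ has a negative zero. Then there is a bounded probability density $N$, positive on $\R$ and satisfying {\bf K}, with the following property. For every bounded continuous $g$, the unique bounded solution of
$$-d\phi''+c\phi'+\ell*\phi=|\ell|\,g$$
is $\phi=N*g$.
\end{lemma}

\begin{proof}
Since $\chi(0)<0$, there are a largest negative zero $-\alpha$ and a positive zero $\beta$. Define
$$G(r)=\frac{\min\{e^{-\alpha r},e^{\beta r}\}}{d(\alpha+\beta)},\qquad
a(r)=\int_{(r,\infty)}\frac{e^{\alpha(s-r)}-e^{-\beta(s-r)}}{d(\alpha+\beta)}\,\ell(ds)\quad(r\ge0),$$
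and $a(r)=0$ for $r<0$. Then $a\ge0$. By Fubini's theorem, $d\,\hat a(z)$ is the second divided difference of $\hat\ell$ at the points $-\alpha,\beta,z$. Therefore, for $-\alpha<\Re z<\beta$,
$$-\chi(z)=d(z+\alpha)(\beta-z)(1-\hat a(z))=\frac{1-\hat a(z)}{\hat G(z)} .$$
As $\chi<0$ on $(-\alpha,0]$, we get $\hat a(0)<1$ and $\hat a(-\alpha)\le1$. Hence $U=\delta_0+\sum_{n\ge1}a^{*n}$ is a finite measure. The function $N=|\ell|\,G*U$ is bounded and positive, and $\hat N=-|\ell|/\chi$ on the imaginary axis. Thus $\int N=1$ and
$$-dN''+cN'+\ell*N=|\ell|\delta_0,$$
where $N'$ and $N''$ are finite measures. Convolving this identity with $g$, or with a bounded solution, proves the representation formula.

It remains to check {\bf K}. The measure $U_\alpha=e^{\alpha s}U(ds)$ is the renewal measure of the density $e^{\alpha r}a(r)$, whose mass is at most $1$. So $U_\alpha([s,s+1])\le U_\alpha([0,1])<\infty$ for all $s$. The function $V(r)=e^{\alpha r}N(r)$ is a positive multiple of the convolution of $\min\{1,e^{(\alpha+\beta)r}\}$ with $U_\alpha$. It is therefore positive, nondecreasing and Lipschitz. For $r,\rho\ge0$ this gives $V(r+\rho)\le(1+C\rho)V(r)$, that is,
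$$N(r+\rho)\le(1+C\rho)e^{-\alpha\rho}N(r).$$
The factor on the right is at most $1/2$ for all large $\rho$. \hfill$\square$
\end{proof}

\end{document}
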